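# Exact posterior sampling for hierarchical random measures: arbitrary depth and a sharp threshold at index 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catalano and Del Sole represent the posterior of a normalized hierarchical completely random vector through a latent vector $U$. They sample it exactly in the two-level gamma–gamma model, with no bound on the running time. We prove that $\log U$ is log-concave for stable hierarchies on arbitrary trees when all indices below the root are at most $1/2$, and we obtain an exact sampler with polynomial expected cost. The threshold is sharp: for every index above $1/2$, even approximating predictive probabilities in the two-level model is NP-hard. We also give a near-quadratic exact sampler for the gamma–gamma model, and disprove a log-concavity property that they left open.

## 1. Introduction

### 1.1 The model

Take a rooted tree with $m\ge2$ nodes, root $o$ and leaves $1,\dots,d$. Write $v^-$ for the parent of $v$. Each node has a Lévy measure $\rho_v$ on $(0,\infty)$ of infinite mass, with Laplace exponent $\psi_v$. Let $K_v(t,\cdot)$ be the law with Laplace transform $e^{-t\psi_v}$. For a diffuse probability $P_0$ on a Polish space $\mathbb X$, define completely random measures
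$$\mu_o\sim\mathrm{CRM}(\rho_o\otimes P_0),\qquad \mu_v\mid\mu_{v^-}\sim \mathrm{CRM}(\rho_v\otimes\mu_{v^-}).$$
Thus an atom of mass $t$ at $v^-$ receives mass distributed as $K_v(t,\cdot)$ at $v$, independently over atoms and children.

Put $P_v=\mu_v/\mu_v(\mathbb X)$. Leaf $i$ supplies $n_i\ge1$ conditionally independent observations from $P_i$, and $n=\sum_i n_i$. The distinct observed values are $x_1^*,\dots,x_k^*$, and $x^*_j$ occurs $n_{ij}$ times in group $i$.

A *posterior draw* is a joint sample of all the masses $\mu_v(\{x_j^*\})$ and all the remaining masses $\mu_v(\mathbb X\setminus\{x_1^*,\dots,x_k^*\})$.

The root is *generalized gamma* if
$$\rho_o(ds)=\frac{\alpha}{\Gamma(1-\sigma_o)}s^{-1-\sigma_o}e^{-bs}ds,\qquad \alpha>0,\quad 0\le\sigma_o<1,\quad b\ge0,\quad \sigma_o+b>0 .$$
This includes gamma and stable roots. A node is *$\sigma$-stable* if $\psi_v(\lambda)=\lambda^\sigma$. A constant factor in $\psi_v$ would only rescale the masses in a stable hierarchy.

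### 1.2 Previous results

Catalano and Del Sole [5] introduced the normalized two-level model. Their Theorem 4.1 extends James, Lijoi and Prünster [11]: given a latent vector $U\in(0,\infty)^d$, the posterior is completely random.

Their two leading examples are the gamma–gamma and stable–stable models. For the first they give an exact rejection sampler, with no lower bound on its acceptance probability. They leave open whether its target density is log-concave [5, §5.2]. For the second they give no sampler. They identify $\sigma=1/2$ as the only fully tractable stable index for their formulas, and pose the treatment of other laws $K_v$ as a problem [5, §5.5].

Camerlenghi et al. [4] give posterior representations conditional on latent tables. James, Lee and Pandey [10] and James [9] give compound Poisson representations for general two-level subordinated models, conditional on the Poisson sampling times. Bacallado et al. [2] construct a perfect sampler for the hierarchical Pitman–Yor process. They study its running time by simulation and observe sharp transitions in the parameters. I know of no earlier polynomial bound or hardness theorem for these posteriors.

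### 1.3 New results

We count operations on real numbers, as is usual in random variate generation [6]. These are arithmetic, comparisons, elementary functions and uniform draws. The root parameters are fixed.

**Theorem A (arbitrary depth).** *Let the root be generalized gamma, and let each other node $v$ be $\sigma_v$-stable with $0<\sigma_v\le1/2$. For every tree and every data set:*

1. *the posterior density of $(\log U_1,\dots,\log U_d)$ is log-concave;*
2. *an exact posterior draw can be generated at expected cost polynomial in $n$ and $m$, uniformly in the indices $\sigma_v$.*

Write $\mathrm{PY}(\sigma,\theta;P)$ for the Pitman–Yor process with base $P$. For $\theta=0$ it is the normalized stable process.

**Theorem B (sharpness).** *Fix $\sigma\in(1/2,1)$ and $\theta\ge0$ with $\theta/\sigma$ rational. Let $P_o$ be a normalized generalized gamma or a Pitman–Yor process. Given $P_o$, let $P_1,\dots,P_d$ be independent $\mathrm{PY}(\sigma,\theta;P_o)$. Consider the problem of computing*
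$$\mathbb P(\text{the next observation in group } i\text{ equals }x_j^*\mid\text{data})$$
*to additive error $\varepsilon$, with input size $n+1/\varepsilon$. This problem is NP-hard under randomized polynomial-time reductions. In particular, it has no randomized polynomial-time algorithm unless $\mathrm{NP}=\mathrm{RP}$.*

Averaging posterior draws approximates these probabilities. So **the stable–stable posterior can be sampled exactly at polynomial cost when $\sigma\le1/2$, and is NP-hard to sample even approximately when $\sigma>1/2$.** Theorem B also covers the model of [2] in the stated parameter range.

**Theorem C (Dirichlet groups).** *Let $P_o\sim\mathrm{PY}(\sigma_o,\theta_o;P_0)$ and $t\sim\mathrm{Gamma}(a,\beta)$ be independent, with fixed parameters. Given these, let the $P_i$ be independent Dirichlet processes with parameter $tP_o$.*

1. *After $O(n^2\log n)$ preprocessing, each independent exact posterior sample of $t$ and of all $P_v(\{x_j^*\})$ has expected cost $O(n+dk)$.*
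2. *For $\sigma_o=0$ and any $a,\beta,\theta_o>0$, there are data for which the posterior density of $t$ is not log-concave.*

The gamma–gamma model is the case $\sigma_o=0$, $a=\theta_o$, and $t$ is the variable called $\alpha T$ in [5]. Part 2 therefore settles their log-concavity question in the negative.

The polynomial in Theorem A has high degree, and I make no claim about practical speed. Deeper gamma trees, and Pitman–Yor groups with $\theta>0$ and $0<\sigma\le1/2$, are not covered.

## 2. The posterior on a tree

We first extend the representations of [5, 10] to trees, using the standard method of [11]. The Lévy measures in this section are arbitrary.

Write $\mathrm{Po}(q;y)=e^{-y}y^q/q!$, let $(a)_q$ be the rising factorial, and let $[z^q]$ extract a coefficient. For $u\in(0,\infty)^d$, set
$$\lambda_i=u_i\ \text{ at the leaves},\qquad \lambda_v=\sum_{c:\,c^-=v}\psi_c(\lambda_c)\ \text{ elsewhere}.$$
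For $q\ge1$ put
$$b_v(q)=\int \mathrm{Po}(q;\lambda_vs)\rho_v(ds)=\frac{\lambda_v^q|\psi_v^{(q)}(\lambda_v)|}{q!},\qquad B_v(z)=\sum_{q\ge1}b_v(q)z^q .$$
Let $G_{v,q}$ be the law $\mathrm{Po}(q;\lambda_vs)\rho_v(ds)/b_v(q)$. Let $K_v^*$ be the kernel associated with the tilted Lévy measure $e^{-\lambda_vs}\rho_v(ds)$.

Fix a column $j$. At the leaves define $A_i(h)=\mathbf 1\{h=n_{ij}\}$, and at the other nodes define $A_v$ by
$$\sum_hA_v(h)\frac{y^h}{h!}=\prod_{c:\,c^-=v}\ \sum_{q,r\ge0}A_c(q)\frac{(y/\lambda_v)^r}{r!}[z^q]B_c(z)^r.\tag{1}$$
These polynomials have degree at most $\sum_in_{ij}$, and $A_v(0)=0$ whenever $x_j^*$ is observed below $v$. Put $a_j(u)=\sum_{h\ge1}A_o(h)b_o(h)$.

**Proposition 1.** *Let $x=\log U$ have density proportional to*
$$f(x)=e^{-\psi_o(\lambda_o)}\prod_{j=1}^ka_j(u),\qquad u=e^x.\tag{2}$$
*Given $U=u$, the posterior is the law of $\mu^*+\sum_jJ_j\delta_{x_j^*}$, with independent terms. Here $\mu^*$ follows the tree model with Lévy measures $e^{-\lambda_vs}\rho_v(ds)$. The vector $J_j$ is generated from the root down as follows.*

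- *At the root, choose $h$ with weight $A_o(h)b_o(h)$ and draw from $G_{o,h}$.*
- *Given mass $t$ at $c^-$, choose $(q,r)$ with weight $A_c(q)t^r[z^q]B_c(z)^r/r!$. Choose positive integers $q_1+\dots+q_r=q$ with weight $\prod_lb_c(q_l)$. The mass at $c$ is the sum of independent draws from $K_c^*(t,\cdot),G_{c,q_1},\dots,G_{c,q_r}$.*

*Proof.* The atoms of $(\mu_v)_v$ form a Poisson process of intensity $\nu\otimes P_0$, where
$$\nu(ds)=\rho_o(ds_o)\prod_{v\ne o}K_v(s_{v^-},ds_v).$$
By the multivariate Mecke formula, the posterior is the law of $\mu'+\sum_js_j\delta_{x_j^*}$ under the normalization of
$$\mathbb P(d\mu')\prod_j\nu(ds_j)\prod_i\frac{\prod_js_{ij}^{n_{ij}}}{(\mu_i'(\mathbb X)+\sum_js_{ij})^{n_i}}.\tag{3}$$
Insert $T^{-n_i}=\Gamma(n_i)^{-1}\int u_i^{n_i}e^{-u_iT}dx_i$ for each denominator. The augmented measure is proportional to
$$e^{-\sum_iu_i\mu_i'(\mathbb X)}\mathbb P(d\mu')\ \prod_j\Big(\prod_i\mathrm{Po}(n_{ij};u_is_{ij})\,\nu(ds_j)\Big)\,dx .$$
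Apply $e^{-\lambda_vs}K_v(t,ds)=e^{-t\psi_v(\lambda_v)}K_v^*(t,ds)$ from the leaves upward. This shows that the first factor is $e^{-\psi_o(\lambda_o)}$ times the law of $\mu^*$.

For $\eta\ge0$,
$$\begin{aligned}\int e^{-\eta s}\mathrm{Po}(q;\lambda_cs)K_c(t,ds)&=[z^q]e^{-t\psi_c(\eta+\lambda_c-\lambda_cz)}\\&=e^{-t\psi_c(\lambda_c+\eta)}\sum_r\frac{t^r}{r!}[z^q]\Big(\sum_{l\ge1}z^lb_c(l)\int e^{-\eta s}G_{c,l}(ds)\Big)^r.\end{aligned}$$
Take $\eta=0$ and induct using (1). Given mass $t$ at $v$, the expectation of the product of the Poisson factors below $v$ is $\sum_hA_v(h)\mathrm{Po}(h;\lambda_vt)$. Hence
$$a_j(u)=\int\prod_i\mathrm{Po}(n_{ij};u_is_i)\,\nu(ds).\tag{4}$$
This proves (2) and the rule at the root. The identity for general $\eta$ gives the Laplace transform of the stated rule at $c$. ∎

In Theorem A all the $G_{v,q}$ are gamma laws. At a stable node, the $r$ gamma draws sum to a $\mathrm{Gamma}(q-r\sigma_c,\lambda_c)$ variable, so the $q_l$ need not be sampled. The law $K_c^*(t,\cdot)$ is exponentially tilted stable, which can be sampled at uniformly bounded expected cost [7].

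Thus evaluating $f$, and producing a posterior draw given $U$, both have polynomial cost. It remains to sample $U$.

## 3. Proof of Theorem A

### 3.1 Log-concavity

We use two published theorems.

- **Simon [16].** If $\mathbb Ee^{-\lambda S}=e^{-\lambda^\sigma}$ with $\sigma\le1/2$, then $\log S$ has a log-concave density $\gamma_\sigma$.
- **Prékopa [15].** Marginals of log-concave functions are log-concave.

By scaling, $K_v(t,\cdot)$ is the law of $t^{1/\sigma_v}S$. In the variables $y_v=\log s_v$, the integrand of (4) is therefore a constant times
$$e^{-\sigma_oy_o-be^{y_o}}\prod_{v\neq o}\gamma_{\sigma_v}\Big(y_v-\frac{y_{v^-}}{\sigma_v}\Big)\prod_i\exp\big(n_{ij}(x_i+y_i)-e^{x_i+y_i}\big).$$
This is log-concave in $(x,y)$, so $a_j$ is log-concave in $x$.

Since $\log\lambda_v=\log\sum_c\exp(\sigma_c\log\lambda_c)$, induction shows that $\ell:=\log\lambda_o$ is convex in $x$. The function $\chi(\ell):=\psi_o(e^\ell)$ has derivative $\alpha e^\ell(b+e^\ell)^{\sigma_o-1}$, which is positive and increasing. Thus $\chi(\ell)$ is convex in $x$, and (2) is log-concave. This proves part 1.

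### 3.2 An exact sampler for log-concave densities

Write $\|\cdot\|$ for the maximum norm. The next lemma combines the grid walk of Applegate and Kannan [1] with the rare-correction idea of Göbel, Liu, Manurangsi and Pappik [8].

**Lemma 2.** *Let $L\ge2$ be an integer. Let $V:\mathbb R^d\to\mathbb R$ be convex and $L$-Lipschitz, with $V(\xi)-V(0)\ge\|\xi\|/L-L$. Then the density proportional to $e^{-V}$ can be sampled exactly with an expected number of operations and evaluations of $V$ polynomial in $d$ and $L$.*

*Proof.* Assume $V(0)=0$. For an integer $R$, divide $C=[-R,R]^d$ into $Q=(2RL)^d$ cubes of side $1/L$. Let $w_a$ be the value of $e^{-V}$ at the centre of cube $a$.

Define $g=e^{1/2}w_a$ on cube $a$, and $g=e^{L-\|\xi\|/L}$ outside $C$. Then $e^{-V}\le g$ everywhere, and $g\le e^{1-V}$ on $C$. Moreover,
$$\int_Cg\ge e^{-1}L^{-d},\qquad\int_{C^c}g\le e^{L-R/(2L)}d!\,(4L)^d .$$
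Choose $R$ polynomial in $d,L$ so that $p=\int_{C^c}g\big/\int g\le1/Q$. Rejection from $g$ succeeds with probability at least $(1-p)/e$, so it suffices to sample from $g$.

*Inside or outside.* Draw a uniform variable to compare with $p$. If it exceeds $1/Q$, the answer is "inside". Otherwise compute $p$ by summing over all $Q$ cubes. The expected cost is polynomial. The outside part is elementary to sample, since there $\|\xi\|-R$ is a mixture of $d$ gamma laws.

*A rapidly mixing chain.* Inside, we need a cube with law $\pi_a\propto w_a$. Run the Metropolis chain that proposes each neighbouring cube with probability $1/(4d)$.

The isoperimetric inequality for log-concave functions [1, 12] gives, for any union $S$ of cubes,
$$\int_{\partial S\cap\operatorname{int}C}e^{-V}\ge\frac1{\operatorname{diam}C}\min\Big(\int_Se^{-V},\int_{C\setminus S}e^{-V}\Big).$$
A face between $a$ and $a'$ contributes at most $e^{1/2}L^{1-d}\min(w_a,w_{a'})$ to the left side. Cube $a$ has mass at least $e^{-1/2}L^{-d}w_a$. The conductance $\Phi$ is therefore at least $1/(8eLRd^{3/2})$. Also $\min_a\pi_a\ge e^{-2LR}/Q$.

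By Sinclair and Jerrum [17], the law $\pi^{(\tau)}$ after $\tau$ steps from a fixed cube satisfies
$$\max_a|\pi^{(\tau)}_a/\pi_a-1|\le(1-\Phi^2/2)^\tau/\min_a\pi_a .$$
A polynomial $\tau$ makes this at most $1/Q$.

*Exact correction.* Accept the resulting cube $a$ with probability $(1-1/Q)\pi_a/\pi_a^{(\tau)}$, and otherwise rerun the chain. The accepted cube has law exactly $\pi$.

This acceptance probability lies in $[1-2/Q,1]$, so it has to be computed only when the deciding uniform variable exceeds $1-2/Q$. Computing $\pi$ and $\pi^{(\tau)}$ in full costs $O(\tau dQ)$. The expected cost is again polynomial. ∎

### 3.3 Coordinates adapted to the tree

The spread of $\log U$ can be exponential in the depth, so we first change variables.

Designate a first child of each internal node. Put $z_i=x_i$ at the leaves, and $z_v=\sigma_cz_c$ when $c$ is the first child of $v$. Define
$$\xi_o=z_o,\qquad\xi_c=\sigma_cz_c-z_{c^-}\quad(c\ne o).$$
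These vanish at first children. The remaining $d$ coordinates form a vector $\xi$, and $x\mapsto\xi$ is a linear bijection, inverted by $z_c=(z_{c^-}+\xi_c)/\sigma_c$. From now on regard $f$ as a function of $\xi$.

Put $e_v=\log\lambda_v-z_v$, $\ p_c=\lambda_c^{\sigma_c}/\lambda_{c^-}\in(0,1]$ and $\Pi=\max_c(-\log p_c)$. Then $e_i=0$ at the leaves, and
$$e_v=\log\sum_{c:\,c^-=v}e^{\xi_c+\sigma_ce_c},\qquad\log p_c=\xi_c+\sigma_ce_c-e_{c^-},\qquad\ell=\xi_o+e_o .$$
Since $\sigma_c\le1/2$, induction gives three facts.

- **(a)** Each $e_v$ is $2$-Lipschitz in $\xi$. Hence $\log p_c$ is $4$-Lipschitz and $\ell$ is $3$-Lipschitz.
- **(b)** For the first child $c$ of $v$ we have $e_v=\sigma_ce_c-\log p_c$, so $0\le e_v\le2\Pi$. Hence $\|\xi\|\le|\ell|+2\Pi$.
- **(c)** At $\xi=0$ we have $0\le e_v\le2\log m$. Hence $p_c\ge m^{-2}$ and $1\le\lambda_o\le m^2$ there.

Let $\Xi=\prod_ja_j$. We have $B_c(z)/\lambda_{c^-}=p_c(1-(1-z)^{\sigma_c})$. So (1) expresses $\Xi$ as a combination, with nonnegative coefficients independent of $\xi$, of terms
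$$\prod_jb_o(h_j)\prod_{c\neq o}p_c^{r_c},\qquad h_j\ge1,\quad\sum_jh_j\le n,\quad1\le r_c\le n .$$
Here $r_c\ge1$ because every subtree contains an observation. Also
$$b_o(h)=\frac{\alpha(1-\sigma_o)_{h-1}}{h!}\lambda_o^h(b+\lambda_o)^{\sigma_o-h}.$$
Thus $0\le\partial_\ell\log b_o(h)\le h$, and $b_o(h)\ge e^{-O(h)}$ when $\lambda_o\ge1$. Further, $b_o(h)\le\sum_qb_o(q)=\chi(\ell)$.

Comparing term by term, (a) shows that $\log\Xi$ is $O(nm)$-Lipschitz, and (c) shows that
$$\Xi(\xi)\le\Xi(0)\,e^{O(nm\log m)}\chi(\ell)^ke^{-\Pi}.\tag{5}$$

The function $\chi$ decays exponentially at $-\infty$ and grows at least linearly at $+\infty$. So for some $\delta\in(0,1/2]$ depending only on the root,
$$\chi^ke^{-\chi}\le2^{k}k!\,\chi e^{-\chi/2}\le O(2^kk!)\,e^{-\delta|\ell|}.$$
At $\xi=0$ we have $\chi=O(m^2)$. Combining these bounds with (5) and (b) gives
$$f(\xi)\le f(0)\,e^{E-\delta\|\xi\|},\tag{6}$$
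with $E$ polynomial in $n,m$.

If $\sigma_o=0$, then $\chi$ is $\alpha$-Lipschitz and Lemma 2 applies to $-\log f$.

Suppose $\sigma_o>0$. Then $\chi=(\alpha/\sigma_o)((b+e^\ell)^{\sigma_o}-b^{\sigma_o})$ satisfies $\sigma_o\chi\le\chi'\le\chi$. For a level $T$, let $\chi(\ell_T)=T$. Define $\tilde\chi$ by replacing $\chi$ with its tangent line to the right of $\ell_T$.

The function $\tilde\chi\le\chi$ is convex, increasing and $T$-Lipschitz. So $\tilde f=\Xi e^{-\tilde\chi(\ell)}\ge f$ is log-concave, and $\log\tilde f$ is $L$-Lipschitz with $L=O(nm+T)$.

If $T$ is at least a large constant times $k^2$, then $0<\ell_T=O(\log T)$, and for $\ell\ge\ell_T$,
$$\chi^ke^{-\tilde\chi}\le T^ke^{-T}e^{-(\sigma_oT-k)(\ell-\ell_T)}\le e^{-T/2}e^{-\ell}.$$
Hence $\tilde f$ also satisfies (6), with an extra factor $e^{-T/2}$ wherever $\tilde f\ne f$. It follows that
$$\int(\tilde f-f)\le f(0)e^{E-T/2}d!\,(2/\delta)^d,\qquad\int\tilde f\ge f(0)e^{-1}L^{-d}.$$
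A polynomially large $T$ gives $\int f\ge\frac12\int\tilde f$. Sample from $\tilde f$ by Lemma 2 and accept with probability $f/\tilde f$.

In both cases we obtain $U$ exactly, and Proposition 1 completes the proof. ∎

## 4. Proof of Theorem B

We reduce from MAX-CUT on 3-regular graphs. For some constant $\varepsilon_0>0$, this problem is NP-hard to approximate within a factor $1-\varepsilon_0$ [3].

The idea is that, when $\sigma>1/2$, a group can reward a particular large ratio between two root weights. Satisfying many such preferences amounts to finding a large cut. Notation in this section is local.

### 4.1 The likelihood of a group

Let $f_x$ be the density with Laplace transform $e^{-x\lambda^\sigma}$, and let $\rho(s)=\sigma s^{-1-\sigma}/\Gamma(1-\sigma)$. Define $H(x)=f_x(1)/(x\rho(1))$. By scaling, $f_x(s)=x\rho(s)H(xs^{-\sigma})$.

The classical Humbert–Pollard series (see [16, §3]) reads
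$$f_x(1)=\frac1\pi\sum_{r\ge1}(-1)^{r-1}\Gamma(1+r\sigma)\sin(\pi r\sigma)\frac{x^r}{r!}.$$
So $H$ is entire, $H(0)=1$, and $H'(0)>0$ because $\sin2\pi\sigma<0$. This sign is also the obstruction to log-concavity found in [16].

Since $f_1$ is bounded, $H(x)=x^{-1-1/\sigma}f_1(x^{-1/\sigma})/\rho(1)\to0$ as $x\to\infty$. Therefore $H$ attains a maximum $H_*>1$ at some $x_*>0$, and $|H(x)-1|=O(x)$ on $[0,\infty)$.

Let $p_q(x)=\int\mathrm{Po}(q;s)f_x(s)ds$, so that $\sum_qp_q(x)z^q=e^{-x(1-z)^\sigma}$. Write $\Gamma_a$ for a unit-rate gamma variable of shape $a$. For $q\ge2$,
$$p_q(x)=c_q\,x\,g_q(x),\qquad c_q=\frac{\sigma\Gamma(q-\sigma)}{\Gamma(1-\sigma)q!},\qquad g_q(x)=\mathbb EH(x\Gamma_{q-\sigma}^{-\sigma}).$$
Consequently, for a constant $C$,
$$0\le g_q\le H_*,\qquad|g_q(x)-1|\le Cxq^{-\sigma}.\tag{7}$$

Suppose there are $N$ distinct values. Let $w_j=P_o(\{x_j^*\})$ and $w_0=1-\sum_{j\ge1}w_j$. The Pitman–Yor process is obtained by tilting a stable measure by its total mass to the power $-\theta$ and normalizing [14]. The gamma integral and the substitution $\lambda=u^\sigma$ then show that a group with counts $q_1,\dots,q_N$ has likelihood proportional to
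$$\int_0^\infty\lambda^{\theta/\sigma-1}e^{-\lambda w_0}\prod_{j=1}^Np_{q_j}(\lambda w_j)\,d\lambda.\tag{8}$$
A *singleton group*, consisting of the one observation $x_j^*$, has likelihood $w_j$.

### 4.2 The construction

Given a 3-regular graph $G_0$, let $G$ consist of two disjoint copies of it, on vertices $1,\dots,N$. Asymptotic notation refers to $N\to\infty$, uniformly in $G_0$.

Give each pair $l\ne j$ the weight $m_{lj}=1+N\mathbf 1\{lj\in E(G)\}$. Every weighted degree is $\Delta=4N-1$. Using opposite maximum cuts in the two copies gives a bisection, so the maximum weight of a cut is
$$\mathrm{OPT}=N^2/4+2N\operatorname{maxcut}(G_0).$$
A cut of weight $\mathrm{OPT}-o(N^2)$ yields a cut of $G_0$ with $\operatorname{maxcut}(G_0)-o(N)$ edges. Since $\operatorname{maxcut}(G_0)\ge3N/8$, it suffices to find such a cut.

Set
$$A=N^4,\qquad M=N^{12},\qquad B=N^{30},\qquad\kappa=N-1+\theta/\sigma,\qquad Z=\Gamma_\kappa .$$
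A *block* contains, for each ordered pair $(l,j)$, exactly $m_{lj}$ groups with count $0$ in column $l$, count $A$ in column $j$, and count $B$ in every other column.

By (8), such a group has likelihood proportional to $w_l^{-\kappa}\big(\prod_{h\ne0,l}w_h\big)Y_{lj}(w)$, where
$$Y_{lj}(w)=\mathbb E\Big[e^{-Zw_0/w_l}\,g_A(Zw_j/w_l)\prod_{h\ne0,l,j}g_B(Zw_h/w_l)\Big].$$
Because all weighted degrees equal $\Delta$, the likelihood of a block is proportional to
$$e^{F(w)}\prod_{j\ge1}w_j^{-\Delta\theta/\sigma},\qquad F(w)=\sum_{l\ne j}m_{lj}\log Y_{lj}(w).\tag{9}$$

### 4.3 Large values of $F$ encode large cuts

Put $D=\log(x_*A^\sigma/\kappa)$. Then $D\to\infty$ and $e^D=o(N^3)$.

The function $z\mapsto H(e^z)$ is bounded and uniformly continuous. Both $\Gamma_{A-\sigma}/A$ and $Z/\kappa$ tend to $1$ in probability. Hence
$$\sup_{z\in\mathbb R}\big|g_A(Ze^{D+z})-H(x_*e^z)\big|\to0\quad\text{in probability}.\tag{10}$$
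Let $\varphi(r)=\mathbb Eg_A(Zr)$. Then $\varphi\le H_*$. By (10), $\varphi(r)\le1+o(1)$ uniformly over $|\log r-D|\ge\sqrt D$.

For large $r$ we need a stronger bound. The generating function of the $p_q$ gives
$$\int_0^\infty x^{\kappa-2}p_A(x)dx=\Gamma(\kappa-1)\frac{(\sigma(\kappa-1))_A}{A!}\le\Gamma(\kappa-1)(A+1)^\kappa .$$
Since $1/c_A=O(A^2)$, for large $N$ we get
$$\varphi(r)\le\frac{r^{-\kappa}}{\Gamma(\kappa)}\int_0^\infty x^{\kappa-1}g_A(x)dx\le(A^2/r)^\kappa.\tag{11}$$

Call an ordered pair $(l,j)$ *tight* if $|\log(w_j/w_l)-D|\le2\sqrt D$, and *bad* if $w_j/w_l>M$. For large $N$, at most one orientation of a pair is tight. Let $W(w)$ be the total weight of the tight pairs, and let $\beta(w)$ be the number of bad pairs.

**Lemma 3.** *Uniformly in $w$,*
$$F(w)\le W(w)\log H_*-3\beta(w)N\log N+o(N^2).$$
*For large $N$, if $F(w)\ge0$ then $\min_{j\ge1}w_j\ge N^{-26}$.*

*Proof.* Let $\beta_l$ count the bad pairs $(l,h)$. By (7), the product of the $g_B$ factors in $Y_{lj}$ is at most $H_*^{\beta_l}e^{\eta Z}$, where $\eta=CNMB^{-\sigma}=o(N^{-2})$. Hence
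$$Y_{lj}\le H_*^{\beta_l}(1-\eta)^{-\kappa}\,\varphi\Big(\frac{w_j}{(1-\eta)w_l}\Big).$$
The logarithm of the last factor is at most:

- $\log H_*$ for a tight pair;
- $-4(N-1)\log N$ for a bad pair, by (11);
- $o(1)$ for every other pair.

The first two factors contribute at most $\beta\Delta\log H_*+o(N^2)$ to $F$. Since $m_{lj}\ge1$ and $\sum m_{lj}\le4N^2$, the inequality follows.

Now let $F(w)\ge0$. If $\max_{j\ge1}w_j>M^2\min_{j\ge1}w_j$, then every vertex forms a bad pair with a fixed maximizer or a fixed minimizer. This gives $\beta\ge N/2$ and so $F<0$, a contradiction.

Also, some $Y_{lj}$ is at least $1$, while $Y_{lj}\le H_*^{N-1}(1+w_0/w_l)^{-\kappa}$. Thus $w_0\le H_*w_l$ for that $l$, and $\max_{j\ge1}w_j\ge1/(N+H_*)$. Dividing by $M^2$ proves the claim. ∎

Let $S$ be one side of a maximum cut. Define a probability vector $w^*$ by $w_0^*=0$, $w_j^*\propto e^D$ for $j\in S$, and $w_j^*\propto1$ otherwise. For large $N$, $w_j^*\ge N^{-4}$ for all $j\ge1$. Let
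$$\mathcal N=\{w:\ w_j\ge(1-N^{-6})w_j^*\text{ for all }j\ge1\}.$$

**Lemma 4.** *Uniformly on $\mathcal N$, $F(w)\ge\mathrm{OPT}\log H_*-o(N^2)$.*

*Proof.* On $\mathcal N$ we have $w_0\le N^{-6}$ and $|w_j-w_j^*|\le N^{-6}$. So $w_j/w_j^*\to1$, and $Zw_0/w_l\to0$ in probability. There are no bad pairs, so by (7) the product of the $g_B$ factors tends to $1$ in probability.

By (10), $g_A(Zw_j/w_l)$ tends in probability to $H_*$ when $l\notin S$ and $j\in S$, and to $1$ otherwise. These limits are uniform and the integrands are nonnegative. Thus $Y_{lj}\ge H_*-o(1)$ in the first case and $Y_{lj}\ge1-o(1)$ in the second. Sum over the pairs. ∎

### 4.4 The data set and its posterior

Start with one singleton group for each column, and let $\nu_N$ be the resulting posterior law of $w$. We claim that
$$\nu_N(\mathcal N)\ge e^{-O(N^9)}.\tag{12}$$

For a $\mathrm{PY}(\sigma_o,\theta_o;P_0)$ root, $\nu_N$ is $\mathrm{Dirichlet}(\theta_o+N\sigma_o,1-\sigma_o,\dots,1-\sigma_o)$ [13]. The set $\mathcal N$ contains $(1-N^{-6})w^*+N^{-6}w'$ for every probability vector $w'$ with all coordinates at least $1/(2N+2)$. The volume of this subset and the density on it are both at least $e^{-O(N\log N)}$.

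For a generalized gamma root, the Mecke formula as in (3) shows that $\nu_N$ is the law of $t/\sum_{h\ge0}t_h$ under the normalization of
$$\mathbb P(\mu_o(\mathbb X)\in dt_0)\prod_{j\ge1}\frac{t_j}{\sum_{h\ge0}t_h}\rho_o(dt_j).$$
The total mass is the probability that $N$ draws are distinct, so it is at most $1$. Restrict $t_0$ to be at most the median of $\mu_o(\mathbb X)$, and restrict $t_j$ to $[N^8w_j^*+1,N^8w_j^*+2]$. For large $N$ this forces $w\in\mathcal N$, and the restricted set has mass at least $e^{-O(N^9)}$. This proves (12).

Put $I=N^{27}$ and $K=N^{29}$. Add $K$ blocks, and add $I+\lceil K\Delta\theta/\sigma\rceil$ further singleton groups for each column. The total number of observations is polynomial in $N$. By (9), the posterior of $w$ is proportional to
$$e^{KF(w)}\prod_{j\ge1}w_j^{I+\epsilon}\,\nu_N(dw)$$
for some $\epsilon\in[0,1)$. By (12),
$$\mathbb P\big(F<\inf\nolimits_{\mathcal N}F-1\mid\text{data}\big)\le e^{-K+O(N^{28}\log N)}=o(1).$$
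Lemmas 3 and 4 now show that, with posterior probability $1-o(1)$,
$$W(w)\ge\mathrm{OPT}-o(N^2)\qquad\text{and}\qquad\min_{j\ge1}w_j\ge N^{-26}.\tag{13}$$

### 4.5 Recovering a cut

Suppose we have an oracle for approximate predictive probabilities. For each column, take $I$ of its singleton groups. Generate one new observation from each of these groups in turn, adding it to the data before generating the next.

With a sufficiently small inverse-polynomial $\varepsilon$, the resulting sequence is within $o(1)$ in total variation of its true posterior predictive law. Under that law, $w$ has the posterior above and the groups are conditionally independent given the root. A singleton group from column $l\ne j$ produces $x_j^*$ with probability $cw_j$, where $c=(\theta+\sigma)/(\theta+1)$.

For each $j$, choose a column $l\ne j$ and count the occurrences of $x_j^*$ among its $I$ new observations. By (13) and Chernoff's bound, with probability $1-o(1)$ every count is within a factor $2$ of $Icw_j$. Let $y_j$ be an integer within $1$ of the logarithm of this count. Then
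$$y_j-y_l=\log(w_j/w_l)+O(1).$$

Let $D'$ be an integer nearest to $D$. For $\omega$ uniform on $\{0,\dots,D'-1\}$, colour vertex $j$ by the parity of $\lfloor(y_j+\omega)/D'\rfloor$. Each tight pair is separated with probability $1-O(D^{-1/2})$. By (13), some $\omega$ gives a cut of weight $\mathrm{OPT}-o(N^2)$.

The reduction tries all $D'\le4\log N$ and all $\omega$, and returns the best cut. ∎

## 5. Proof of Theorem C

Let $w_j=P_o(\{x_j^*\})$ and $w_0=1-\sum_{j\ge1}w_j$. The Pitman–Yor posterior [13] and the Dirichlet–multinomial likelihood give the posterior density
$$p(t,w)\propto t^{a-1}e^{-\beta t}\,w_0^{\theta_o+k\sigma_o-1}\prod_jw_j^{-1-\sigma_o}\prod_i\frac{\prod_j(tw_j)_{n_{ij}}}{(t)_{n_i}}.$$
As in [5], expand $\prod_i(x)_{n_{ij}}=\sum_rS_j(r)x^r$. Introduce the exponents $h_1,\dots,h_k$ as latent variables. Their sum $h$ satisfies $d\le h\le n$. Given these exponents,
$$w\sim\mathrm{Dirichlet}(\theta_o+k\sigma_o,\,h_1-\sigma_o,\dots,h_k-\sigma_o),$$
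independently of $t$. The joint density of $h$ and $y=\log t$ is proportional to $c_he^{-V_h(y)}$, where
$$c_h=\frac{[z^h]\prod_j\sum_rS_j(r)(1-\sigma_o)_{r-1}z^r}{(\theta_o+1)_{h-1}},\qquad V_h(y)=\beta e^y+\sum_i\sum_{r=1}^{n_i-1}\log(e^y+r)-(a+h-d)y .$$
All the coefficients, including those of the partial products over $j$, can be computed in $O(n^2)$ operations.

**Part 1.** We build a separate envelope for each $h$. The function $V_h$ is convex, and
$$\beta e^y-a-n\le V_h'(y)\le(\beta+n)e^y-a .$$
So the set $\{V_h\le\min V_h+3\}$ lies in an explicit interval $|y|=O(\log n)$, on which $|V_h'|\le n^{O(1)}$. Thus $O(\log n)$ bisection steps find $y_-<y_*<y_+$ with
$$V_h(y_*)\le\min V_h+1,\qquad1\le V_h(y_\pm)-V_h(y_*)\le2 .$$
Each step costs $O(n)$, so the total over all $h$ is $O(n^2\log n)$.

Put $s=y_+-y_-$. Convexity gives
$$e^{-V_h(y)}\le e^{-V_h(y_*)+2-|y-y_*|/s},\qquad\int e^{-V_h}\ge s\,e^{-V_h(y_*)-2}.$$
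The mass of this Laplace envelope is known exactly, and it is at most $2e^4\int e^{-V_h}$.

Propose $h$ with weight $c_h$ times the envelope mass. Propose $y$ from that envelope, and accept or reject the pair $(h,y)$. The acceptance probability is at least $1/(2e^4)$ for every data set.

Given $h$, sample $h_k,\dots,h_1$ backwards from the stored partial products, at cost $O(n)$. Then draw $w$. Finally, draw the masses of group $i$ from $\mathrm{Dirichlet}(tw_0,tw_1+n_{i1},\dots,tw_k+n_{ik})$, at total expected cost $O(dk)$.

**Part 2.** Let $\sigma_o=0$. Give each group two equal observations, with different values in different groups. Then $c_{d+r}\propto\binom dr/(\theta_o+d)_r$, so
$$p(t)\propto t^{a-1}e^{-\beta t}(1+t)^{-d}E_d(t),\qquad E_d(t)=\sum_{r=0}^d\binom dr\frac{t^r}{(\theta_o+d)_r}.$$
The coefficients of $E_d$ are bounded by $1/r!$ and converge to $1/r!$ as $d\to\infty$. Hence $E_d\to e^t$ locally uniformly, together with all derivatives. Therefore
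$$(\log p)''(1)=d/4+1-a+o(1),$$
which is positive for large $d$. ∎

## References

1. D. Applegate and R. Kannan. Sampling and integration of near log-concave functions. *STOC*, 1991.
2. S. Bacallado, S. Favaro, S. Power and L. Trippa. Perfect sampling of the posterior in the hierarchical Pitman–Yor process. *Bayesian Analysis* 17 (2022).
3. P. Berman and M. Karpinski. On some tighter inapproximability results. *ICALP*, 1999.
4. F. Camerlenghi, A. Lijoi, P. Orbanz and I. Prünster. Distribution theory for hierarchical processes. *Ann. Statist.* 47 (2019).
5. M. Catalano and C. Del Sole. Hierarchical random measures without tables. arXiv:2505.02653.
6. L. Devroye. *Non-Uniform Random Variate Generation*. Springer, 1986.
7. L. Devroye. Random variate generation for exponentially and polynomially tilted stable distributions. *ACM Trans. Model. Comput. Simul.* 19 (2009).
8. A. Göbel, J. Liu, P. Manurangsi and M. Pappik. Perfect sampling from rapidly mixing Markov chains. arXiv:2410.00882.
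9. L. F. James. Coagulation-fragmentation duality of infinitely exchangeable partitions from coupled mixed Poisson species sampling models. arXiv:2508.18668.
10. L. F. James, J. Lee and A. Pandey. Poisson hierarchical Indian buffet processes, with indications for microbiome species sampling models. arXiv:2502.01919.
11. L. F. James, A. Lijoi and I. Prünster. Posterior analysis for normalized random measures with independent increments. *Scand. J. Statist.* 36 (2009).
12. L. Lovász and M. Simonovits. Random walks in a convex body and an improved volume algorithm. *Random Structures Algorithms* 4 (1993).
13. J. Pitman. Some developments of the Blackwell–MacQueen urn scheme. In *Statistics, Probability and Game Theory*, IMS, 1996.
14. J. Pitman and M. Yor. The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* 25 (1997).
15. A. Prékopa. On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34 (1973).
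16. T. Simon. Multiplicative strong unimodality for positive stable laws. *Proc. Amer. Math. Soc.* 139 (2011); arXiv:1002.4977.
17. A. Sinclair and M. Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. *Inform. and Comput.* 82 (1989).
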